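# A short proof that analytic integrable systems have zero entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Zhang recently proved that a real-analytic Liouville integrable Hamiltonian flow has zero topological entropy on a compact regular energy hypersurface. We give a short elementary proof, which works with Taylor series at a single recurrent point. It uses no stratification, Oseledets theorem, Pesin or Ledrappier–Young theory, or o-minimality. It applies equally to smooth symplectic maps on arbitrary compact invariant sets, provided the exterior product of the differentials of the integrals is nowhere flat.

## 1. Introduction

We give a new proof of the following theorem.

**Theorem 1** (Liu–Liu–Zhang [LLZ, Theorem 1.1]). *Let $(P^{2n},\omega)$ be a real-analytic symplectic manifold, $H$ a real-analytic function with Hamiltonian flow $\varphi^t$, and $\Sigma$ a compact connected component of a regular level of $H$. Suppose that $F_1=H,F_2,\dots,F_n$ are Poisson commuting real-analytic functions on a connected open neighbourhood $U$ of $\Sigma$, and that $dF_1\wedge\dots\wedge dF_n\not\equiv0$ on $U$. Then $h_{\rm top}(\varphi^1|_\Sigma)=0$.*

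Taking $\Sigma$ to be a unit cotangent bundle shows that an analytically integrable geodesic flow on a closed manifold has zero entropy. This was conjectured by Paternain [P2] and restated by Bolsinov and Taimanov [BT2].

### Previous results

Paternain proved that the entropy vanishes for analytic systems with two degrees of freedom [P1], and for nondegenerate integrals in any dimension [P3]. Bolsinov and Taimanov [BT1] showed that $C^\infty$ integrals do not suffice. We know of two proofs of the conjecture, both from October 2026.

* Liu, Liu and Zhang [LLZ] prove Theorem 1. They take a minimal invariant analytic submanifold carrying an ergodic measure and control it by semianalytic stratification. They prove an ergodic version of Ziglin's lemma on its normal bundle, study the Poisson geometry of that bundle, and apply the Oseledets theorem to its symmetric powers. They conclude with Pesin's unstable manifolds and the Ledrappier–Young formula.
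* Chen and Jiang [CJ] treat geodesic flows whose integrals are independent on a dense subset of the unit cotangent bundle. They use Hardt triviality, integration of subanalytic functions, the o-minimality of $\mathbb R_{\rm an,exp}$, and Mañé's entropy formula. They also obtain a polynomial bound on the number of connecting geodesics, which we do not address.

### What is new

Our proof needs none of this machinery, and it gives a stronger statement with no extra work. A smooth form is *flat* at a point if its Taylor series there is zero.

**Theorem 2.** *Let $K$ be a compact subset of a $C^\infty$ symplectic manifold $(P^{2n},\omega)$. Let $f$ be a $C^\infty$ map from a neighbourhood of $K$ to $P$ with $f^*\omega=\omega$ and $f(K)\subset K$. Let $F_1,\dots,F_n$ be $C^\infty$ functions such that, on a neighbourhood of $K$,*
$$\{F_i,F_k\}=0,\qquad F_i\circ f=F_i .$$
*If $\Omega=dF_1\wedge\dots\wedge dF_n$ is flat at no point of $K$, then $h_{\rm top}(f|_K)=0$.*

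*Theorem 2 implies Theorem 1.* Take $K=\Sigma$ and $f=\varphi^1$. Since $\Sigma$ is compact and invariant, trajectories starting near $\Sigma$ exist and stay in $U$ for $0\le t\le1$. So $f$ is defined near $\Sigma$ and preserves $\omega$ and the $F_i$. A nonzero analytic form on the connected set $U$ is nowhere flat. ∎

The idea is as follows. At a recurrent point $x$, we may arrange that the leading Taylor terms $p_1,\dots,p_n$ of the integrals are algebraically independent. If $v$ is tangent at $x$ to the orbit closure of $x$, then the linear function $\omega(v,\cdot)$ Poisson commutes with every $p_i$. It therefore satisfies a polynomial equation over $\mathbb R[p_1,\dots,p_n]$. The dynamics preserves this equation, which keeps $Df^m(x)v$ bounded as the orbit returns to $x$. Counting cubes then gives zero entropy.

The strategy of combining Ziglin's leading terms with $\omega$ to control directions tangent to a measure comes from [LLZ]. The new step is Proposition 5. It replaces the analytic carrier by the orbit closure, with no regularity assumed, and replaces the analysis of Lyapunov exponents by one polynomial equation.

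From ergodic theory we use only textbook facts [W, Chapters 1, 4, 8 and 10]: the ergodic theorems of Birkhoff and Kingman, the basic properties of entropy, and the variational principle.

## 2. Two classical algebraic lemmas

Both lemmas are known. We include proofs so that the argument is self-contained.

For a nonzero formal power series $A\in\mathbb R[[z_1,\dots,z_{2n}]]$, the *leading term* is its lowest nonzero homogeneous part, and $\operatorname{ord}A$ is the degree of that part. We put $\operatorname{ord}0=\infty$. The order of a differential form is the least order of its coefficients. For smooth functions, these notions refer to the Taylor series at a given point.

**Lemma 3** (Ziglin [Z]). *Let $F=(F_1,\dots,F_n)$ be formal power series with $\Omega=dF_1\wedge\dots\wedge dF_n\neq0$. Then there are $A_1,\dots,A_n\in\mathbb R[F_1,\dots,F_n]$ whose leading terms are algebraically independent.*

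*Proof.* Put $c=1+\operatorname{ord}\Omega$. Every nonzero polynomial $R$ in $n$ variables satisfies
$$\operatorname{ord}R(F)\le c\deg R. \tag{1}$$
This is clear for constant $R$. Otherwise choose $i$ with $\partial_iR\ne0$. Replacing the factor $dF_i$ of $\Omega$ by $d(R(F))$ gives $(\partial_iR)(F)\,\Omega$. Hence
$$\operatorname{ord}R(F)-1\le\operatorname{ord}(\partial_iR)(F)+\operatorname{ord}\Omega,$$
and (1) follows by induction on $\deg R$.

We now count lowest monomials, as in the theory of Newton–Okounkov bodies [KK]. Order the monomials in $z$ by degree and then lexicographically. For $A\neq0$, let $\nu(A)\in\mathbb Z_{\ge0}^{2n}$ be the exponent of the lowest monomial of $A$. It depends only on the leading term, and $\nu(AB)=\nu(A)+\nu(B)$. Let $S=\{\nu(R(F)):R\ne0\}$, and let $\rho$ be the dimension of the linear span of $S$.

By (1), the space $\{R(F):\deg R\le k\}$ has dimension $\binom{k+n}{n}$. Gaussian elimination gives it a basis with distinct values of $\nu$. So, by (1) again, $S$ has at least $\binom{k+n}{n}$ points in the cube $[0,ck]^{2n}$. On the other hand, the projection onto some $\rho$ coordinates is injective on the span of $S$, so $S$ has at most $(ck+1)^\rho$ points in that cube. Letting $k\to\infty$ gives $\rho\ge n$.

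Choose $A_1,\dots,A_n\in\mathbb R[F]$ with $\nu(A_1),\dots,\nu(A_n)$ linearly independent, and let $p_i$ be their leading terms. The products $p_1^{\beta_1}\cdots p_n^{\beta_n}$ have distinct values of $\nu$, so they are linearly independent. ∎

**Lemma 4.** *Any $n+1$ Poisson commuting polynomials on the standard symplectic space $\mathbb R^{2n}$ are algebraically dependent.*

*Proof.* At each point their Hamiltonian vectors span an isotropic subspace, which has dimension at most $n$. So their differentials are everywhere linearly dependent.

The conclusion is now Jacobi's criterion, whose proof we recall. Suppose the polynomials were algebraically independent. Add coordinate functions to obtain a transcendence basis $g=(g_1,\dots,g_{2n})$ of $\mathbb R(z)$. For each $i$, take a nonzero polynomial relation $Q_i(g,z_i)=0$ of least degree in its last variable $t$. Then $(\partial_tQ_i)(g,z_i)$ is a nonzero polynomial in $z$. Differentiate the relations at a point where none of these $2n$ polynomials vanishes. There every $dz_i$ lies in the span of $dg_1,\dots,dg_{2n}$, so these differentials are independent, a contradiction. ∎

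## 3. Bounded expansion along an orbit closure

Assume the hypotheses of Theorem 2. Since $f$ is symplectic, it is a local diffeomorphism. Embed $P$ smoothly in some $\mathbb R^N$, with the maximum norm $\|\cdot\|$. Then $f|_K$ is Lipschitz, say with constant $\Lambda\ge1$.

Fix a compact set $X\subset K$ with $f(X)\subset X$. For $x\in X$, let $L_m^\varepsilon(x)$ be the least $L\ge1$ such that
$$\|f^my-f^mx\|\le L\|y-x\|\qquad\text{for all }y\in X\text{ with }\|y-x\|<\varepsilon,$$
and put $L_m(x)=\lim_{\varepsilon\downarrow0}L^\varepsilon_m(x)$. Thus $L_m$ measures expansion within $X$ only. The functions $L_m^\varepsilon$ are lower semicontinuous, so they and $L_m$ are Borel. Directly from the definition,
$$1\le L_m\le L_m^\varepsilon\le\Lambda^m,\qquad L_{m+k}(x)\le L_k(f^mx)\,L_m(x). \tag{2}$$

**Proposition 5.** *Suppose that the forward orbit of $x\in X$ is dense in $X$ and that $f^{m_j}x\to x$. Then $\sup_jL_{m_j}(x)<\infty$.*

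*Proof.* If $x$ is isolated in $X$, then $L_m(x)=1$ for all $m$. So assume it is not. Use Darboux coordinates centred at $x=0$, with Euclidean norm $|\cdot|$. Take the chart so small that its distance is comparable to the distance in $\mathbb R^N$. After discarding finitely many $j$, all the points $x_j=f^{m_j}x$ lie in the chart. The matrices $T_j=Df^{m_j}(0)$ are symplectic.

Since $\Omega$ is not flat at $x$, Lemma 3 gives polynomials $A_1,\dots,A_n$ in $F_1,\dots,F_n$ whose leading terms $p=(p_1,\dots,p_n)$ at $0$ are algebraically independent. Put $a_i=\deg p_i\ge1$. The $A_i$ are $f$-invariant and Poisson commute. The $p_i$ also commute, because $\{p_i,p_k\}$ is the Taylor term of degree $a_i+a_k-2$ of $\{A_i,A_k\}=0$.

Call a unit vector $v$ a *tangent direction* if $v=\lim y_k/|y_k|$ for some sequence $y_k\to0$ in $X\setminus\{0\}$. Fix such a $v$.

**Step 1: $\partial_vp_i=0$ for all $i$.** Since $A_i\circ f=A_i$ and $f$ is a local diffeomorphism, $A_i$ has order $a_i$ at every point of the orbit of $x$. So for each multi-index $\alpha$ with $|\alpha|=a_i-1$, the function $\partial^\alpha A_i$ vanishes at all orbit points in the chart. By density it vanishes at all points of $X$ in the chart. Hence
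$$\partial^\alpha\partial_vp_i=\partial_v\partial^\alpha A_i(0)=\lim_{k\to\infty}\frac{\partial^\alpha A_i(y_k)-\partial^\alpha A_i(0)}{|y_k|}=0 .$$
As $\partial_vp_i$ is homogeneous of degree $a_i-1$, it is zero.

**Step 2: an algebraic equation.** The Hamiltonian vector field of the linear function $z\mapsto\omega(v,z)$ is the constant field $v$, up to sign. By Step 1, this function commutes with $p_1,\dots,p_n$. Lemma 4 gives polynomials $q_0,\dots,q_r$ in $n$ variables, with $q_r\neq0$, such that
$$\sum_{s=0}^rq_s\big(p(z)\big)\,\omega(v,z)^s=0\qquad\text{for all }z\in\mathbb R^{2n}. \tag{3}$$

**Step 3: the sequence $T_jv$ is bounded.** Let $p_i^{(j)}$ be the Taylor term of degree $a_i$ of $w\mapsto A_i(x_j+w)$. Since $A_i$ has order $a_i$ at $x_j$, this is its leading term. Comparing leading terms in $A_i\circ f^{m_j}=A_i$ gives $p^{(j)}\circ T_j=p$. Also $p^{(j)}\to p$ coefficientwise, because $x_j\to0$.

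Substitute $z=T_j^{-1}w$ in (3). Since $T_j$ is symplectic, we obtain
$$\sum_{s=0}^rq_s\big(p^{(j)}(w)\big)\,\omega(T_jv,w)^s=0\qquad\text{for all }w\in\mathbb R^{2n}. \tag{4}$$
Suppose that $T_jv$ is unbounded. Pass to a subsequence along which $|T_jv|\to\infty$ and $T_jv/|T_jv|$ tends to a unit vector $u$. Dividing (4) by $|T_jv|^r$ and letting $j\to\infty$ gives
$$q_r\big(p(w)\big)\,\omega(u,w)^r=0\qquad\text{for all }w\in\mathbb R^{2n}.$$
But both factors are nonzero polynomials in $w$: the first because the $p_i$ are algebraically independent, and the second because $\omega$ is nondegenerate. This is a contradiction.

**Step 4: conclusion.** Let $V$ be the linear span of the tangent directions. Applying Step 3 to a basis of $V$ consisting of tangent directions gives a constant $B$ with $|T_jv|\le B|v|$ for all $v\in V$ and all $j$. For fixed $j$ we have $f^{m_j}y-x_j=T_jy+o(|y|)$. Every limit point of $y/|y|$, as $y\to0$ in $X$, lies in $V$. Therefore
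$$\limsup_{y\to0,\ y\in X}\frac{|f^{m_j}y-x_j|}{|y|}\le B .$$
The chart distance is comparable to the distance in $\mathbb R^N$, so $L_{m_j}(x)$ is bounded independently of $j$. ∎

## 4. Proof of Theorem 2

By the variational principle [W, Corollary 8.6.1], it suffices to show that $h_\mu(f)=0$ for every ergodic invariant probability measure $\mu$ on $K$. Take $X=\operatorname{supp}\mu$ in Section 3.

By Birkhoff's theorem, applied to a countable base of $X$, the orbit of almost every $x$ visits each nonempty open subset of $X$ infinitely often. For such $x$ the orbit is dense in $X$, and $f^{m_j}x\to x$ for some $m_j\to\infty$. By (2) and Kingman's subadditive ergodic theorem [W, Theorem 10.1], $\frac1m\log L_m$ converges almost everywhere. By Proposition 5 the limit is $0$. Bounded convergence gives
$$\lim_{m\to\infty}\frac1m\int\log L_m\,d\mu=0. \tag{5}$$

It remains to count cubes, as in the inequalities of Kushnirenko [Ku] and Ruelle [R]. Fix $m\ge1$ and put $g=f^m|_X$. Let $\xi_\varepsilon$ be the finite partition of $X$ by the grid of half-open cubes of side $\varepsilon$ in $\mathbb R^N$. If $x\in C\in\xi_\varepsilon$, then $g(C)$ lies in the closed cube of side $2\varepsilon L_m^\varepsilon(x)$ centred at $g(x)$. So the number $M(C)$ of elements of $\xi_\varepsilon$ that meet $g(C)$ satisfies
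$$M(C)\le\big(2L_m^\varepsilon(x)+2\big)^N\le\big(4L_m^\varepsilon(x)\big)^N\qquad\text{for every }x\in C .$$

For any finite partition $\xi$, the chain rule for entropy and the invariance of $\mu$ give
$$H_\mu(\xi\vee\dots\vee g^{-k}\xi)\le H_\mu(\xi)+k\,H_\mu(g^{-1}\xi\mid\xi).$$
Consequently
$$h_\mu(g,\xi_\varepsilon)\le H_\mu(g^{-1}\xi_\varepsilon\mid\xi_\varepsilon)\le\sum_{C\in\xi_\varepsilon}\mu(C)\log M(C)\le N\int\log(4L_m^\varepsilon)\,d\mu .$$

Let $\varepsilon\to0$. The diameters of the partitions tend to zero, so the left side tends to $h_\mu(g)=m\,h_\mu(f)$ [W, Theorems 8.3 and 4.13]. Bounded convergence on the right gives
$$h_\mu(f)\le\frac{N\log4}{m}+\frac Nm\int\log L_m\,d\mu .$$
By (5), the right side tends to $0$ as $m\to\infty$. This proves Theorem 2, and hence Theorem 1. ∎

**Remark.** Proposition 5 uses non-flatness only at the point $x$. Suppose we drop the hypothesis on $\Omega$ from Theorem 2. The set $Z\subset K$ where $\Omega$ is flat is closed, and $f(Z)\subset Z$ because $f^*\Omega=\Omega$. If $\operatorname{supp}\mu\not\subset Z$, then no point with dense orbit in $\operatorname{supp}\mu$ lies in $Z$, and the proof applies unchanged. So in any $C^\infty$ integrable system, such as that of [BT1], every compactly supported ergodic measure of positive entropy is supported where $dF_1\wedge\dots\wedge dF_n$ vanishes to infinite order.

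## References

[BT1] A. V. Bolsinov and I. A. Taimanov, *Integrable geodesic flows with positive topological entropy*, Invent. Math. 140 (2000), 639–650.

[BT2] A. V. Bolsinov and I. A. Taimanov, *Integrable geodesic flows on the suspensions of toric automorphisms*, Proc. Steklov Inst. Math. 231 (2000), 42–58.

[CJ] X. Chen and X. Jiang, *A proof of the analytic entropy conjecture*, arXiv:2610.14065 (2026).

[KK] K. Kaveh and A. G. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012), 925–978.

[Ku] A. G. Kushnirenko, *An upper bound for the entropy of a classical dynamical system*, Dokl. Akad. Nauk SSSR 161 (1965), 37–38.

[LLZ] F. Liu, X. Liu and X. Zhang, *Analytic Liouville integrable geodesic flow has zero entropy*, arXiv:2610.16640 (2026).

[P1] G. P. Paternain, *Entropy and completely integrable Hamiltonian systems*, Proc. Amer. Math. Soc. 113 (1991), 871–873.

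[P2] G. P. Paternain, *On the topology of manifolds with completely integrable geodesic flows*, Ergodic Theory Dynam. Systems 12 (1992), 109–121.

[P3] G. P. Paternain, *On the topology of manifolds with completely integrable geodesic flows II*, J. Geom. Phys. 13 (1994), 289–298.

[R] D. Ruelle, *An inequality for the entropy of differentiable maps*, Bol. Soc. Brasil. Mat. 9 (1978), 83–87.

[W] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Mathematics 79, Springer, 1982.

[Z] S. L. Ziglin, *Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I*, Funct. Anal. Appl. 16 (1982), 181–189.
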